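\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tv}{{\rm tv}}
\newcommand{\DD}{{\cal D}}
\newcommand{\bS}{\bar\Sigma}
\newcommand{\wh}{\widehat}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Exact Variables for Tachyon Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sen has proposed that the spurious degeneracy of vacuum and soliton solutions in tachyon condensation disappears in a suitable, but unknown, set of variables. We construct such variables in closed form in cubic open string field theory. Around the tachyonic vacuum they make the action exactly quadratic. Around a D-brane soliton they split the action, off-shell and to all orders, into the cubic action of that D-brane and a quadratic action for auxiliary fields, which include the strings stretched between the soliton and the vacuum. We also construct polynomial gauge transformations between different realizations of the same soliton.
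\end{abstract}

\tableofcontents

\section{Introduction and Summary}\label{s1}

According to Sen's conjectures \cite{descent}, the minimum of the tachyon potential on a bosonic D-brane is the closed string vacuum, and lumps of the tachyon are D-branes of lower dimension. In a background magnetic field the world-volume theory is non-commutative and the lumps can be written down explicitly \cite{nc}. But this description has too many solutions. The vacuum appears to remember the position and the magnetic field of a brane which no longer exists, and the solitons inherit this degeneracy. Each soliton also supports bifundamental fields, describing strings with one end on the vacuum.

In ref.~\cite{sen} it was proposed that the Born-Infeld variables are singular at the vacuum, as polar coordinates are at the origin, and that the degenerate solutions coincide in a correct set of variables. These variables were not determined. The bifundamental states were argued to be removed by constraints. Further evidence for the proposal was given in ref.~\cite{unique}.

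Much has since been learnt from cubic string field theory \cite{witten}. The tachyonic vacuum is known analytically \cite{schnabl,simple}, and it has a homotopy field $A$ which removes all linearized excitations \cite{es}. Hence an infinitesimal symmetry moves this vacuum only along its gauge orbit \cite{ramond}. The field $A$ has also been used to connect pairs of solutions \cite{left}, and to show that various vacuum solutions are gauge equivalent \cite{simple,marginal}. Erler and Maccaferri \cite{em1,em2} have constructed a solution for every D-brane, together with a map from the string field of that D-brane into the string field of the original one. They showed that varying the ingredients of the solution amounts to a gauge transformation, and argued that the map is invertible up to gauge transformations. The map is not onto, however. The fields outside its image are the bifundamental and vacuum fields of ref.~\cite{sen}, and they couple to the fields on the soliton through the cubic vertex \cite{matrices}.

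Two general results bear on these couplings. Fields without cohomology can be decoupled order by order, by a redefinition which is a formal power series \cite{kajiura}. Chuang and Lazarev \cite{cl} have given a closed formula which removes such fields from a solution of the equations of motion, provided that a suitable homotopy exists inside the algebra.\footnote{A power series built from $A$ has also been used to remove a closed string source at the tachyonic vacuum \cite{ando}.} Neither result gives off-shell variables valid at finite field strength.

In this paper we construct such variables. Our results are as follows.
\begin{enumerate}
\item Let $\Phi$ be the fluctuation around the tachyonic vacuum. On the whole domain where $1+A\Phi$ is invertible, we give an explicit bijection between $\Phi$ and a pair consisting of a gauge parameter and an auxiliary field $\xi$. The action is exactly quadratic in $\xi$. Every solution in this domain has $\xi=0$.

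\item Around a soliton there is a similar bijection, under which the action becomes
\be\label{summary}
S=S(\hbox{soliton})+\Tr\Big(\frac12\,\varphi\,d\varphi+\frac13\,\varphi^3\Big)
+\frac12\Tr(\xi\,d\xi)+\hbox{winding term}.
\ee
Here $d$ is the kinetic operator around the soliton, $\varphi$ is the string field living on it, and $\xi$ contains the bifundamental and vacuum fields. There is no coupling between $\varphi$ and $\xi$. The domain places no restriction on the size of the soliton fields or of the bifundamental fields. The result applies to the solutions of ref.~\cite{em2} on a single brane, and extends the map given there to a complete coordinate system on this domain.

\item Suppose that two solutions describe the same D-brane, in the sense that they are isomorphic in BRST cohomology. Under a condition which is automatic for the usual solutions built from wedge states, they become gauge equivalent when one condensed brane is added to each. When they are transported to a common brane by the multi-brane intertwiners of ref.~\cite{em2}, no extra brane is needed. All the gauge transformations are explicit polynomials.
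\end{enumerate}
In terms of the analogy of ref.~\cite{sen}, $\xi$ is the Cartesian coordinate. The labels which seemed to distinguish different vacua are all contained in the gauge parameter.

The analysis is classical, and it uses the standard algebraic rules of string field theory, stated in section \ref{s2}. We do not address the analytic problem of defining a complete star algebra in which these rules hold. The new variables are given as functions of the string field; we do not express them in Born-Infeld variables.

Section \ref{s2} treats the vacuum. Section \ref{s3} extends the construction to solitons and decouples the bifundamental fields. Section \ref{s4} deals with gauge equivalence of solitons.

\section{Good Variables at the Tachyonic Vacuum}\label{s2}

We take the string fields, including those of strings stretched between different branes, to form an associative algebra with unit, graded by ghost number. The BRST operator $Q$ is a nilpotent derivation. The trace is supported at ghost number three and obeys $\Tr(xy)=\Tr(yx)$ and $\Tr(Qx)=0$. A gauge transformation is a ghost number zero field with a two-sided inverse in the algebra. We impose no reality condition, and no condition on gauge transformations at spatial infinity.

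Up to normalization the action is $S(\Psi)=\Tr(\frac12\Psi Q\Psi+\frac13\Psi^3)$. Around a solution $\Psi_0$ the kinetic operator is $dx=Qx+\Psi_0x-(-1)^{|x|}x\Psi_0$, and
\be
S(\Psi_0+\Phi)=S(\Psi_0)+I(\Phi),\qquad
I(\Phi)=\Tr\Big(\frac12\Phi\,d\Phi+\frac13\Phi^3\Big).
\ee
The equation of motion is $F\equiv d\Phi+\Phi^2=0$. Under
\be
\Phi\to\Phi^g=g^{-1}dg+g^{-1}\Phi g
\ee
we have $F\to g^{-1}Fg$ and
\be\label{wind}
I(\Phi^g)=I(\Phi)+N(g),\qquad N(g)=-\frac16\Tr(g^{-1}dg)^3 .
\ee
The winding term $N(g)$ is the value of $I$ on the solution $g^{-1}dg$. It is therefore constant along any differentiable family of $g$, and vanishes if $g$ is connected to the identity.

Now let $\Psi_0=\Psi_\tv$ be a tachyonic vacuum. The only property we need is the existence of a field $A$ of ghost number $-1$ with
\be\label{hom}
dA=1,\qquad A^2=0 .
\ee
For the solutions of refs.~\cite{schnabl,simple}, $A$ is $B$ times a function of $K$, where $K$, $B$, $c$ obey $QB=K$, $Qc=cKc$, $Bc+cB=1$ and $B^2=c^2=[K,B]=0$. The simplest example is \cite{simple}
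\be\label{simple}
\Psi_\tv=c(1+K)Bc\,\frac1{1+K},\qquad A=\frac B{1+K}.
\ee

Let $\DD$ be the set of all $\Phi$, on-shell or not, for which
\be\label{defU}
U=1+A\Phi
\ee
is invertible. Since $dU=\Phi-A\,d\Phi$, the gauge transform of $\Phi$ by $U^{-1}$ is
\be\label{zeta}
\zeta=(U\Phi-dU)U^{-1}=AFU^{-1}.
\ee
It satisfies $A\zeta=0$. Conversely, take any $\zeta$ with $A\zeta=0$ and any invertible field of the form $U=1+AX$, and put $\Phi=\zeta^U$. From $AU=A$ we get $AU^{-1}=A$, so that
\be\label{back}
A\Phi=A\,dU+A\zeta U=A(X-A\,dX)=AX .
\ee
Hence eq.~\eqref{defU} returns the same $U$, and eq.~\eqref{zeta} the same $\zeta$. The pair $(\zeta,U)$ is thus a coordinate system on all of $\DD$.

The action $I(\zeta)$ still has a cubic term. To remove it we define
\be\label{xi}
\xi=\zeta+\frac13\,\zeta^2A .
\ee
Clearly $A\xi=0$. Also $\xi A=\zeta A$, and hence $\xi^2A=\xi\zeta A=\zeta^2A$. The same is true for any coefficient in place of $\frac13$, so the map \eqref{xi} has the two-sided inverse
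\be
\zeta=\xi-\frac13\,\xi^2A .
\ee
Any field $x$ with $Ax=0$ obeys $0=d(Ax)=x-A\,dx$. Applying this to $\zeta$ and to $\rho=\zeta^2A$ gives
\begin{align}
\Tr(\zeta\,d\rho)=\Tr(\rho\,d\zeta)&=\Tr(\zeta^2A\,d\zeta)=\Tr\zeta^3,\nonumber\\
\Tr(\rho\,d\rho)&=\Tr(\zeta^2A\,d\rho)=\Tr(\zeta^4A)=\Tr(A\zeta^4)=0 .\label{traces}
\end{align}
Therefore $\frac12\Tr(\xi\,d\xi)=I(\zeta)$, and eq.~\eqref{wind} yields
\be\label{vacaction}
S(\Psi_\tv+\Phi)=S(\Psi_\tv)+\frac12\Tr(\xi\,d\xi)+N(U).
\ee
Thus {\it the map $\Phi\to(\xi,U)$ is a bijection from $\DD$ onto the pairs with $A\xi=0$ and $U$ invertible of the form $1+AX$, and in these variables the action is exactly quadratic.} The field $\xi$ is auxiliary. Indeed $\xi=Az$ with $z=d\xi$, and the quadratic term is the algebraic expression $\frac12\Tr(Az^2)$.

By eq.~\eqref{zeta}, $F=0$ implies $\xi=0$; the converse is immediate. So every solution in $\DD$, whatever position or magnetic field was used to construct it, is the point $\xi=0$. This is the property required of the good variables in eqs.~(2.4) and (3.15) of ref.~\cite{sen}. A symmetry maps solutions to solutions, so its variation of the vacuum obeys $d\,\delta\Phi=0$, and
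\be
\delta\xi=A\,d\,\delta\Phi=0 .
\ee
This includes the transverse translations, which act non-linearly on the string field \cite{central}. A gauge transformation with $dg=0$ and $gA=Ag$, such as a Chan-Paton rotation, acts linearly as $\xi\to g^{-1}\xi g$.

It remains to see how large $\DD$ is. For the vacuum \eqref{simple} it has a simple description in terms of
\be
K_\Psi=K+B\Psi+\Psi B .
\ee
For $\Psi=cV$ with $V$ a matter operator, this is $K+V$, the generator of wedge states with boundary interaction $V$. At the vacuum we find $K_\tv=1+K+n$, with $n=B[K,c](1+K)^{-1}$ and $Bn=nB=0$. It follows that $n(1+K)^{-1}$ squares to zero, so $K_\tv$ is invertible, and that $K_\tv A=AK_\tv=B$. Hence for $\Psi=\Psi_\tv+\Phi$,
\be
K_\Psi=(1+\Phi A)\,K_\tv\,(1+A\Phi).
\ee
If $y$ is a left or right inverse of $1+\Phi A$, then $1-Ay\Phi$ is an inverse of $1+A\Phi$ on the same side, and similarly with the two factors exchanged. Therefore {\it $\DD$ consists precisely of the string fields for which $K_\Psi$ is invertible.} For example, along the line $\Psi=t\Psi_\tv$,
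\be
U=1+(t-1)Bc\,\frac1{1+K},\qquad
U^{-1}=1+(1-t)\,\frac{1+K}{t+K}\,Bc\,\frac1{1+K}.
\ee
The inverse is a superposition of wedge states for every $t>0$. The new variables thus cover the entire slope of the potential, up to but excluding the original D-brane at $t=0$.

The domain also contains every solution $\Phi$ which has its own homotopy field $A'$ with $AA'=A'A=0$. This is the argument behind the equivalences of refs.~\cite{simple,marginal}. Using $dA'+\Phi A'+A'\Phi=1$ in $d(AA')=d(A'A)=0$ gives
\be
A-A'=A\Phi A'=A'\Phi A ,
\ee
and hence $U^{-1}=1-A'\Phi$. The condition on $A'$ is automatic in the algebra of wedge states with insertions of $B$, $c$ and matter operators, which has no elements of ghost number $-2$.

\section{Decoupling of the Bifundamental States}\label{s3}

Let $\Psi_0$ now be a soliton. We describe its condensed part by a projector $e$ and a field $A$ of ghost number $-1$ satisfying
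\be\label{data}
e^2=e,\qquad dA=e,\qquad A^2=0,\qquad eA=Ae=A ,
\ee
and we write $P=1-e$. In the non-commutative description $P$ corresponds to the block where the tachyon is at its maximum, and $e$ to the block where it is at its minimum. The simplest example consists of two sets of branes with arbitrary boundary conditions, the second of which is condensed. Then $\Psi_0={\rm diag}(\Psi_1,\Psi_\tv)$ for any solution $\Psi_1$, $e={\rm diag}(0,1)$, and $A$ is the homotopy field of the second set. We shall construct the data \eqref{data} for a soliton on a single brane at the end of this section.

As before, let $\DD$ be the domain where $U=1+A\Phi$ is invertible. Since $PU=P$, the field $U$ is block triangular, and it is invertible exactly when its block $e+A\Phi e$ is. Only the component $e\Phi e$ is therefore restricted.

We now have $dU=e\Phi-A\,d\Phi$, so eq.~\eqref{zeta} is replaced by
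\be\label{prime}
\Phi'=\Phi^{U^{-1}}=(P\Phi+AF)U^{-1},\qquad A\Phi'=0 .
\ee
The calculation \eqref{back} still holds, because $Ae=A$. Hence $(\Phi',U)$ are coordinates on $\DD$.

Next consider gauge transformations $1+\lambda$, with $\lambda$ of the form $PYA$. We have $\lambda^2=\lambda\,d\lambda=\lambda\Phi'=0$, so these act as
\be
\wh\Phi=(\Phi')^{1+\lambda}=\Phi'+d\lambda+\Phi'\lambda ,
\ee
and they preserve the condition $A\Phi'=0$. Applying $d$ to $\lambda A=0$ gives $(d\lambda)A=-\lambda$, and hence $P\wh\Phi A=P\Phi'A-\lambda$. There is thus exactly one $\lambda$ for which
\be\label{slice}
A\wh\Phi=0,\qquad P\wh\Phi A=0 ,
\ee
namely
\be
\lambda=P\Phi U^{-1}A .
\ee
The triple $(\wh\Phi,\lambda,U)$ is again a coordinate system on $\DD$. The total gauge transformation is $\wh\Phi=\Phi^G$ with $G=U^{-1}(1+\lambda)$.\footnote{For $F=0$, the transformation $G$ and the field $\varphi$ of eq.~\eqref{phi} are those of ref.~\cite{cl}, and $\varphi$ is the familiar expression of the homological perturbation lemma. What we add is the off-shell coordinate system, the form of the action, and the construction of the data \eqref{data} for string field theory solitons.}

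Let us split $\wh\Phi$ into its four blocks,
\be
\varphi=P\wh\Phi P,\qquad \chi=P\wh\Phi e,\qquad \eta=e\wh\Phi P,\qquad \zeta=e\wh\Phi e .
\ee
The field on the soliton is
\be\label{phi}
\varphi=P\Phi(1+A\Phi)^{-1}P ,
\ee
and it is unconstrained. The bifundamental fields $\chi$, $\eta$ and the vacuum field $\zeta$ obey $\chi A=A\eta=A\zeta=0$ by eq.~\eqref{slice}. Applying $d$ to these relations gives
\be\label{solved}
\chi=(d\chi)A,\qquad \eta=A\,d\eta,\qquad \zeta=A\,d\zeta .
\ee
Since $A^2=0$, we obtain
\be\label{key}
\chi\eta=0,\qquad \chi\zeta=0 .
\ee
The only cubic terms in $I(\wh\Phi)$ which mix the blocks are $\Tr(\varphi\chi\eta)$ and $\Tr(\chi\zeta\eta)$. Both vanish by eq.~\eqref{key}, and we are left with
\be
I(\wh\Phi)=I(\varphi)+\Tr(\chi\,d\eta)+I(\zeta).
\ee
The last term is treated exactly as in eqs.~\eqref{xi}--\eqref{traces}, with $e$ playing the role of the unit. We accordingly define
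\be
\xi=\chi+\eta+\zeta+\frac13\,\zeta^2A ,
\ee
which ranges over the linear space $P\xi P=A\xi=P\xi A=0$. The transformation $1-\lambda$ has no winding, because $(d\lambda)^2=0$. Hence
\be\label{main}
S(\Psi_0+\Phi)=S(\Psi_0)+I(\varphi)+\frac12\Tr(\xi\,d\xi)+N(U).
\ee
Thus {\it the map $\Phi\to(\varphi,\xi,\lambda,U)$ is a bijection on $\DD$, and the action is the unmodified cubic action of the soliton plus a decoupled quadratic action for $\xi$.}

The equations of motion separate in the same way. Let $\wh F=G^{-1}FG$ be the curvature of $\wh\Phi$. Eqs.~\eqref{slice}, \eqref{solved} and \eqref{key} give
\be
\eta+\zeta=A\wh F,\qquad \chi=P\wh FA .
\ee
So $F=0$ forces $\xi=0$, and then $\wh\Phi=\varphi$. It follows that $F=0$ is equivalent to
\be
\xi=0,\qquad d\varphi+\varphi^2=0 .
\ee
Every bifundamental field is therefore a gauge parameter or an auxiliary field, and there is no solution in $\DD$, however large, in which it carries independent data.

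We can also recover the lifting of degeneracy proposed in ref.~\cite{sen}. Suppose that $\Phi\in\DD$ is block diagonal and that $e\Phi e$ solves its equation of motion. Then $\lambda=0$, $\varphi=P\Phi P$ and $\xi=0$. The block $e\Phi e$, which carries the gauge field outside the soliton, appears only in $U$.

Finally we turn to solitons on a single brane. Let $D$ be the kinetic operator, in any sector, when all branes are at the tachyonic vacuum. We use the following result of ref.~\cite{em2}. Let $X_0$ and $X_*$ be any two brane systems in the same closed string background, with homotopy fields $A_0$ and $A_*$ of the form $B\,h(K)$. Then there are stretched string fields $\Sigma$, $\bS$ of ghost number zero with
\be\label{inter}
D\Sigma=D\bS=0,\qquad \bS A_0\Sigma=A_*,\qquad \bS\Sigma=1 ,
\ee
and $\Psi_0=\Psi_\tv-\Sigma\Psi_\tv\bS$ is a solution on $X_0$ describing $X_*$.

We take $P=\Sigma\bS$. On fields of the form $exe$ the operator $d$ equals $D$, while $d(\Sigma x\bS)=\Sigma(Qx)\bS$. Thus $I(\varphi)$ is the action of the brane $X_*$, evaluated on the string field $\bS\varphi\Sigma$.

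The obvious candidate for $A$ is $a=eA_0e$. It obeys $da=e$, but it need not square to zero. To correct it, define
\be
\nu=eA_0\Sigma,\qquad \bar\nu=\bS A_0e .
\ee
These are annihilated by $D$, since $e\Sigma=\bS e=0$. Writing $e=1-\Sigma\bS$ between the two factors of $A_0$, and using $A_0^2=A_*^2=0$, we find
\be\label{nus}
a^2=-\nu\bar\nu,\qquad a\nu=-\nu A_*,\qquad \bar\nu a=-A_*\bar\nu,\qquad \bar\nu\nu=0 .
\ee
On $X_*$ introduce the $D$-closed field $C=D(Bc)$. Applying $D$ to the identities $A_*Bc=0$ and $BcA_*=A_*$ gives $A_*C=Bc$ and $CA_*=1-Bc$, so that
\be
A_*C+CA_*=1 .
\ee
We now set
\be\label{Asol}
A=a-\nu C\bar\nu .
\ee
Then $dA=e$ and $eA=Ae=A$, and by eq.~\eqref{nus}
\be
A^2=-\nu\bar\nu+\nu(A_*C+CA_*)\bar\nu=0 .
\ee
All the conditions \eqref{data} hold. Thus {\it eq.~\eqref{main} is valid around every solution of ref.~\cite{em2}.} In particular, every solution in $\DD$ is gauge equivalent to the image of the solution $\bS\Phi(1+A\Phi)^{-1}\Sigma$ of the theory on $X_*$.

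\section{Gauge Equivalence of Solitons}\label{s4}

The results so far compare solutions which lie in a common domain $\DD$. It was argued in ref.~\cite{sen} that any two configurations describing the same D-brane should be gauge equivalent, even if they are built on different branes. We now examine this statement. In this section all string fields are measured from the tachyonic vacuum.

Let $\Phi_1$ and $\Phi_2$ be solutions on brane systems $X_1$ and $X_2$, whose vacua have homotopy fields $A_1$ and $A_2$. The two systems may coincide, or they may differ, for instance by their magnetic fields. Writing $\Phi_0=0$ for the vacuum on either system, we define
\be
D_{mn}x=Dx+\Phi_mx-(-1)^{|x|}x\Phi_n .
\ee
These operators are nilpotent, and for any admissible intermediate label $l$ they obey \cite{left}
\be\label{leibniz}
D_{mn}(xy)=(D_{ml}x)y+(-1)^{|x|}x\,D_{ln}y .
\ee
We shall say that $\Phi_1$ and $\Phi_2$ describe the same D-brane if there are stretched string fields $u$, $v$ of ghost number zero, and fields $H_1$, $H_2$ of ghost number $-1$, such that
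\be\label{weak}
D_{12}u=D_{21}v=0,\qquad uv=1-D_{11}H_1,\qquad vu=1-D_{22}H_2 .
\ee
Multiplication by $u$ and $v$ then identifies the physical open strings ending on the two solutions, together with their products. This is weaker than gauge equivalence, since $u$ need not be invertible.

We assume in addition that
\be\label{side}
A_iH_i=H_iA_i=0,\qquad A_1uA_2=0,\qquad A_2vA_1=0 .
\ee
All these products have ghost number $-2$, so eq.~\eqref{side} is automatic in the algebra of wedge states mentioned in section \ref{s2}.

Let $L_i=D_{0i}A_i=1+A_i\Phi_i$. In the theory on $X_1\oplus X_2$ consider the matrices\footnote{These are modelled on Fitting's lemma on the equivalence of enlarged matrices \cite{fitting}. The general principle that homotopy equivalent complexes become isomorphic after adding contractible ones would require a mapping cone depending on $u$, with branes shifted in ghost number. Here the added objects are ordinary condensed branes.}
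\be\label{W}
W=\begin{pmatrix}D_{10}H_1&u\\-D(A_2v)&L_2\end{pmatrix},\qquad
W'=\begin{pmatrix}L_1&-D(A_1u)\\v&D_{20}H_2\end{pmatrix}.
\ee
Each entry of $W$ is closed under the appropriate $D_{mn}$, which means that
\be\label{Wclosed}
DW+\begin{pmatrix}\Phi_1&0\\0&0\end{pmatrix}W=W\begin{pmatrix}0&0\\0&\Phi_2\end{pmatrix}.
\ee
We must show that $W$ is invertible. Using eqs.~\eqref{leibniz}--\eqref{side}, we find
\begin{align}
(WW')_{11}&=D_{11}(H_1L_1)+uv=D_{11}H_1+uv=1,\nonumber\\
(WW')_{21}&=D_{01}(A_2v-A_2vL_1)=-D_{01}(A_2vA_1\Phi_1)=0,\nonumber\\
(WW')_{22}&=D\big(A_2v\,D(A_1u)+L_2H_2\big)=D\big(A_2(vu+D_{22}H_2)\big)=1 .
\end{align}
The last line uses $A_2v\,D(A_1u)=A_2vu$, and also $L_2H_2=A_2D_{22}H_2$, which follows from $D_{02}(A_2H_2)=0$. So $WW'$ is upper triangular with unit diagonal. The same calculation with $1\leftrightarrow2$ and $u\leftrightarrow v$ shows that $W'W$ is lower triangular with unit diagonal. Hence $W$ has both a right and a left inverse, and
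\be
W^{-1}=W'\begin{pmatrix}1&-(WW')_{12}\\0&1\end{pmatrix}.
\ee

Conversely, let $W$ be any invertible matrix obeying eq.~\eqref{Wclosed}. The diagonal entries of $WW^{-1}=W^{-1}W=1$ then give eq.~\eqref{weak}, with
\begin{align}
u&=W_{12},& H_1&=W_{11}A_1(W^{-1})_{11},\nonumber\\
v&=(W^{-1})_{21},& H_2&=(W^{-1})_{22}A_2W_{22}.
\end{align}
Thus {\it eqs.~\eqref{weak} and \eqref{side} imply that ${\rm diag}(\Phi_1,0)$ and ${\rm diag}(0,\Phi_2)$ are related by a polynomial gauge transformation. In an algebra with no elements of ghost number $-2$, this gauge equivalence holds if and only if $\Phi_1$ and $\Phi_2$ describe the same D-brane.}

We next remove the extra condensed brane. Let us call a pair of ghost number zero fields with $D\Sigma=D\bS=0$ and $\bS\Sigma=1$ an {\it embedding} of a system $X$ in $X_0$. It maps a field $\Phi$ on $X$ to the field $\Sigma\Phi\bS$ on $X_0$. Two embeddings $\sigma$, $\tau$ are {\it orthogonal} if $\bar\sigma\tau=\bar\tau\sigma=0$. Applying eq.~\eqref{inter} to a target which consists of several branes, we see that any finite list of systems has mutually orthogonal embeddings in any $X_0$.

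A {\it partner} of an embedding is an orthogonal embedding of the same system. An embedding has a partner precisely when it is one half of an embedding of two copies of $X$, as in the multi-brane solutions of ref.~\cite{em2}. If $\Sigma$ has a partner, so does its composite with any further embedding of $X_0$.

For orthogonal embeddings of the same system, the field
\be\label{swap}
s(\sigma,\tau)=1-\sigma\bar\sigma-\tau\bar\tau+\sigma\bar\tau+\tau\bar\sigma
\ee
is $D$-closed, squares to one, and exchanges $(\sigma,\bar\sigma)$ with $(\tau,\bar\tau)$. Now let $\Sigma$ and $\Sigma'$ be two embeddings of $X$ in $X_0$ with partners $\Xi$ and $\Xi'$. We assume no relation between the primed and the unprimed fields, and no path connecting them. The idea, adapted from Cuntz's cancellation argument \cite{cuntz}, is to use the partners to make room for a third embedding orthogonal to both.

Choose orthogonal embeddings $J_1$, $J_2$ of $X$ in itself, and put $k=1-J_1\bar J_1$. Define
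\be
\Theta=\big(1-\Xi\bar\Xi+\Xi J_1\bar\Xi\,,\ \ \Xi k\big),\qquad
\bar\Theta=\begin{pmatrix}1-\Xi\bar\Xi+\Xi\bar J_1\bar\Xi\\ k\bar\Xi\end{pmatrix},
\ee
and define $\Theta'$, $\bar\Theta'$ in the same way from $\Xi'$. Since $kJ_1=\bar J_1k=0$, both pairs satisfy
\be
\Theta\bar\Theta=1,\qquad \bar\Theta\Theta=\pi\equiv{\rm diag}(1,k).
\ee
Consider the embeddings of $X$ in $X_0\oplus X$ given by the columns
\be
\sigma=\begin{pmatrix}\Sigma\\0\end{pmatrix},\qquad
\sigma'=\begin{pmatrix}\Sigma'\\0\end{pmatrix},\qquad
\tau=\begin{pmatrix}0\\J_2\end{pmatrix},
\ee
and by the corresponding barred rows. All of these are fixed by $\pi$, so $s(\sigma,\tau)$ and $s(\sigma',\tau)$ commute with $\pi$. Also $\bar\Theta\Sigma=\sigma$ and $\bS\Theta=\bar\sigma$, and similarly for the primed fields. It follows that the $D$-closed fields
\be
g=\Theta'\,s(\sigma',\tau)\,s(\sigma,\tau)\,\bar\Theta,\qquad
g^{-1}=\Theta\,s(\sigma,\tau)\,s(\sigma',\tau)\,\bar\Theta'
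\ee
on $X_0$ are inverse to each other, and that $g\Sigma=\Sigma'$ and $\bS g^{-1}=\bS'$. Therefore
\be\label{conj}
\Sigma\Phi\bS=(\Sigma'\Phi\bS')^{g}
\ee
for every $\Phi$, on-shell or off-shell. Thus {\it any two embeddings of the same system which have partners are related by a polynomial gauge transformation that fixes the tachyonic vacuum.} This result does not use eq.~\eqref{side}.

As an application, embed a D-23-brane in two D-25-branes with different magnetic fields, by embeddings with partners, and embed both D-25-branes in a common brane $X_0$. The two composite embeddings have partners. By eq.~\eqref{conj} the two solitons on $X_0$ are gauge equivalent, and the same transformation identifies all their fluctuations. This is the independence of the magnetic field anticipated in refs.~\cite{sen,unique}.

We can now combine the two constructions. Let $\Phi_1$, $\Phi_2$ obey eqs.~\eqref{weak} and \eqref{side}, and let $\Sigma_i$ be embeddings of $X_i$ in $X_0$ which have partners. The list $X_1,X_1,X_2,X_2$ has mutually orthogonal embeddings, so by eq.~\eqref{conj} we may take $\Sigma_1$ and $\Sigma_2$ to be orthogonal. The row $\Sigma=(\Sigma_1,\Sigma_2)$ then embeds $X_1\oplus X_2$. The field
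\be
{\cal W}=1-\Sigma\bS+\Sigma W\bS
\ee
has an inverse of the same form, with $W$ replaced by $W^{-1}$, and eq.~\eqref{Wclosed} gives
\be
(\Sigma_1\Phi_1\bS_1)^{\cal W}=\Sigma_2\Phi_2\bS_2 .
\ee
Thus {\it the two solitons are gauge equivalent in the theory on $X_0$ alone.}

We close by showing that the extra brane, or the existence of partners, cannot be dispensed with using only the algebraic rules assumed here. Take the algebra of $2\times2$ matrices of bounded operators on $\ell^2$, with $Q=0$, and assign ghost numbers $\pm1$ to the off-diagonal matrix units $E_\pm$. Then $\Psi_\tv=E_+$ and $A=E_-$ obey eq.~\eqref{hom}, and the unilateral shift $\Sigma$ with its adjoint $\bS$ obeys eq.~\eqref{inter}. The solutions
\be
\Psi=0,\qquad \Psi=\Psi_\tv-\Sigma\Psi_\tv\bS
\ee
satisfy eqs.~\eqref{weak} and \eqref{side}, with $u=\bS$, $v=\Sigma$, $H_1=0$ and $H_2=(1-\Sigma\bS)E_-$. They are not gauge equivalent, since for $Q=0$ the orbit of $\Psi=0$ is a single point.

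The analogous pair of solutions in string field theory, the perturbative vacuum and its copy under a self-embedding, is expected to be gauge equivalent \cite{em2}. With one condensed brane added, this follows from eq.~\eqref{swap}, because the two embeddings are then orthogonal. Without that brane a proof must use further properties of the world-sheet theory, and we have not obtained one.

\end{document}
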